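\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Classical Trajectories from the Quantum Zeno Effect at Fixed Planck Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Gosson, Hiley and Cohen proposed that frequent observation of a particle suppresses its quantum potential and makes its Bohmian trajectory classical, with no semiclassical limit. Their short-time argument fails for general wavepackets. We prove that suitably designed position measurements nevertheless have this effect. In dimension $n\geq2$, for any smooth initial state and any finite time interval, we construct detectors that stay silent with probability close to one, make the quantum force on the particle uniformly small, and keep its position and momentum close to the classical ones, also beyond caustics. The same construction realizes any other smooth family of paths with the right initial velocities. The result is sharp in three respects: it fails for $n=1$, the detectors must depend on the initial state, and the $p$-th moment of the distance to the classical path can be made arbitrarily small if and only if $p<1$.
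\end{abstract}

\section{Introduction}

Since the weak measurements of Kocsis \emph{et al.}~\cite{Kocsis}, the flow lines of a quantum wave can be plotted from laboratory data. They bend in empty space, quite unlike the cloud chamber tracks whose straightness Mott~\cite{Mott} explained in 1929. In Bohm's theory~\cite{BoHi} the bending comes from a single term. A particle guided by the wavefunction $\Psi$ obeys
\begin{equation}
m\ddot X=-\nabla V(X)-\nabla Q^{\Psi}(X,t),\qquad
Q^{\Psi}=-\frac{\hbar^{2}}{2m}\frac{\Delta|\Psi|}{|\Psi|},\label{newton}
\end{equation}
and it moves classically when the quantum force $-\nabla Q^{\Psi}$ is negligible.

Extending earlier work on point sources~\cite{GH}, de Gosson, Hiley and Cohen~\cite{GHC} proposed that frequent observation removes this force, and they connected the idea with the quantum Zeno effect~\cite{MS}. Their main result asserts that, for an arbitrary wavepacket observed $N$ times in a fixed interval, the Bohmian position and momentum converge to the classical flow as $N\to\infty$, with $\hbar$ and $m$ fixed. However, the effect of an observation on $\Psi$ is left unspecified there, and the proof uses a short-time estimate that fails for a free Gaussian (Section~\ref{example}). This leaves open whether any actual measurement has the proposed effect.

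The other results known to us need a semiclassical parameter or a special Hamiltonian. Ballesteros \emph{et al.}~\cite{BBFF} analyse the record of repeated position measurements in a solvable quadratic model, and Benoist, Fraas and Fr\"ohlich~\cite{BFF} treat general potentials in the semiclassical limit. Toro\v{s}, Donadi and Bassi~\cite{TDB} argue that a bath makes the Bohmian motion of a macroscopic body classical. Without observation, Bohmian trajectories become classical as $\hbar\to0$ for narrow packets~\cite{DR}, and for WKB states before the first caustic but in general not after it~\cite{FKMS}.

In this paper we answer the question at fixed $\hbar$. For $n\geq2$ degrees of freedom there are yes--no position measurements for which the limit asserted in~\cite{GHC} holds in probability. The convergence is uniform in time, includes the acceleration, and persists through caustics, and the quantum force on the particle tends to zero. We also prove that no position measurements can achieve the classical limit for all initial states at once, and that none can achieve it in mean.

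The construction builds on several known ideas. A strong detector reflects the wave instead of detecting it~\cite{Allcock,MJS}. Many tiny reflecting obstacles act like a potential, as shown in the work of Marchenko and Khruslov, Rauch and Taylor~\cite{RT}, and Cioranescu and Murat~\cite{CM}; Ramm~\cite{Ramm} uses small scatterers to produce prescribed stationary potentials. Aharonov and Vardi~\cite{AV} steer a particle along a path by projecting on a sequence of wavepackets. Such projections are not position measurements, but guiding a packet by position measurements has been studied by Porras \emph{et al.}~\cite{Porras} and reported for a single atom by Zhang \emph{et al.}~\cite{Zhang}. The new point here is to control the individual trajectories of a general state. For this we need three derivatives of the wavefunction to converge along them.

The paper is arranged as follows.
\begin{itemize}
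\item Section~\ref{sec2} shows that small absorbers can imitate a real time-dependent potential, with convergence of all derivatives away from the absorbers.
\item Section~\ref{sec3} defines Bohmian motion under observation. It then builds a wavefunction whose trajectories follow prescribed paths, using a real potential that most trajectories never touch.
\item Section~\ref{sec4} replaces absorption by discrete observations, proves the main result (Theorem~\ref{main}) and its sharpness, and returns to Mott's problem.
\end{itemize}

We rescale the variables so that $\hbar$ and all masses equal $1$, and we fix $T>0$. The $L^2$ norm is $\|\cdot\|$, and $C$ denotes constants that may change from line to line. Throughout, $\theta$ is a smooth nonincreasing function with $\theta(s)=1$ for $s\leq0$ and $\theta(s)=0$ for $s\geq1$.

\section{Absorbing Potentials and Approximate Propagators}\label{sec2}

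We first fix the class of Hamiltonians and prove a stability estimate. We then show how to trade a real potential for an imaginary one.

\subsection{Basic assumptions}

Let $\Omega\subset\R^n$ be open and let $V$ be real and smooth on $\Omega$. Let $H$ be any self-adjoint extension in $L^2(\Omega)$ of $-\frac12\Delta+V$ on $C_c^\infty(\Omega)$. No growth condition is imposed. Coulomb systems are included by removing the collision set from $\Omega$.

Let $\mathcal D_k$ be the domain of $H^k$, with norm $\|\Psi\|_k=\|(H+i)^k\Psi\|$, and put $\mathcal D=\bigcap_k\mathcal D_k$. By interior elliptic regularity, $\mathcal D_k$ embeds continuously in the Sobolev space $H^{2k}_{\rm loc}(\Omega)$. Conversely, compactly supported $H^{2k}$ functions belong to $\mathcal D_k$. Hence multiplication by a function in $C_c^\infty(\Omega)$ is bounded on $\mathcal D_k$. Also, convergence in every $\mathcal D_k$ implies locally uniform convergence of all space derivatives.

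Write $\mathcal C=C_c^\infty(\Omega\times[0,T])$; its elements need not vanish at $t=0$ or $t=T$. Call a function \emph{regular} if it is smooth in $t$ with values in every $\mathcal D_k$. For complex $Z\in\mathcal C$ and initial data in $\mathcal D$, the Dyson series gives a unique regular solution of
\begin{equation}
i\partial_t\Psi=(H+Z)\Psi .\label{schr}
\end{equation}
We call it the solution with potential $Z$. If $\im Z\leq0$, the propagator is a contraction on $L^2$.

\subsection{A stability estimate}

We shall need the constant below to be polynomial in the size of $Z$.

\begin{theorem}\label{stab}
Let $\Sigma\subset\Omega$ be compact and $k\geq1$. Let $Z\in\mathcal C$ be supported in $\Sigma\times[0,T]$, with $\im Z\leq0$, and put $z=\sup_t\|Z(\cdot,t)\|_{C^{2k}}$. If $e$ is regular, $e(0)=0$ and $r=(i\partial_t-H-Z)e$, then
\[
\sup_t\|e(t)\|_k\leq C(1+z)^{2k}\int_0^T\|r(t)\|_k\,dt,
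\]
where $C$ depends only on $H,\Sigma,k,T$.
\end{theorem}

\begin{proof}
Duhamel's formula, applied to $e$ and to $(H+i)^ke$, gives
\[
\|e(t)\|\leq\int_0^t\|r\|\,ds,\qquad
\|e(t)\|_k\leq\int_0^t\big(\|[(H+i)^k,Z]e\|+\|r\|_k\big)\,ds .
\]
The commutator is a differential operator of order at most $2k-1$. Its coefficients are supported in $\Sigma$ and bounded by $Cz$. Interpolation and Young's inequality give
\[
\|[(H+i)^k,Z]e\|\leq Cz\|e\|^{1/2k}\|e\|_k^{1-1/2k}\leq\|e\|_k+Cz^{2k}\|e\| .
\]
Gronwall's lemma completes the proof.
\end{proof}

\subsection{Real potentials from small absorbers}

The next theorem is a time-dependent, absorbing version of the homogenization results in~\cite{RT,CM}. Its last step uses the oscillating test function method of~\cite{CM}. The bounds on time derivatives in Step~4 are what give smooth convergence.

\begin{theorem}\label{synth}
Let $n\geq2$. Let $U,W_0\in\mathcal C$ be nonnegative, and let $\Phi$ be a regular solution with potential $U-iW_0$. Let $\mathcal N$ be an open neighbourhood of $\supp U$ in $\Omega\times[0,T]$, and let $\mathcal K\subset\Omega\times[0,T]$ be compact and disjoint from $\mathcal N$. For every $k$ and $\delta>0$ there is a nonnegative $W_1\in\mathcal C$, supported in $\mathcal N$, such that the solution $\Psi$ with potential $-i(W_0+W_1)$ and $\Psi(0)=\Phi(0)$ satisfies
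\[
|\partial_x^\alpha(\Psi-\Phi)|\leq\delta\quad\text{on }\mathcal K,\qquad|\alpha|\leq k .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: a one-dimensional profile.} Put $b(s)=\exp(-1/((s-1)(2-s)))$ for $1<s<2$ and $b=0$ elsewhere. For $g\geq0$ let $y$ solve $y''=-igby$ with $y=1$ for $s\geq2$. Integration by parts gives
\[
-y'(0)\overline{y(0)}=\int_0^2\big(|y'|^2-igb|y|^2\big)\,ds .
\]
Hence $y(0)\neq0$, since otherwise $y$ would be constant and zero. The function $F(s,g)=y(s)/y(0)$ is smooth, constant in $s$ for $s\geq2$, and satisfies $F(s,0)=1$. For $0\leq s\leq1$ we have
\[
F(s,g)=1-\beta(g)s,\qquad\beta(g)=\int_0^2\big(|\partial_sF|^2-igb|F|^2\big)\,ds .
\]
Thus $\beta(0)=0$ and $\im\beta\leq0$. Moreover $|\beta|^2=\int_0^1|\partial_sF|^2\leq\operatorname{Re}\beta$, so $|\beta|\leq1$. It follows that $|F(s,g)-F(1,g)|\leq|s-1|^{1/2}$ and $\int b|F|^2\leq1/g$. These two bounds force $F(1,g)\to0$, that is,
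\begin{equation}
\beta(g)\to1\qquad(g\to\infty).\label{beta}
\end{equation}

\emph{Step 2: reduction.} Replacing $U$ by $(1-\theta(\nu t-1))U$ changes $\Phi$ by $\mathcal O(1/\nu)$ in every $\mathcal D_k$, by Theorem~\ref{stab}. We may therefore assume that $U=0$ near $t=0$. Choose $\chi_0\in\mathcal C$ with values in $[0,1]$, equal to $1$ on $\supp U$ and supported in $\mathcal N\cap\{t>0\}$. Put $\chi=e^{1-1/\chi_0}$, so that every derivative of $\chi$ is $\mathcal O(\chi^{1/2})$. For $\kappa,\eta>0$ set
\[
\mu=2U+\eta,\qquad
Z=\tfrac12\mu\beta(\kappa\chi)=\beta(\kappa)U+\tfrac12\eta\beta(\kappa\chi).
\]
Then $Z\in\mathcal C$ and $\im Z\leq0$. By (\ref{beta}), $Z$ is arbitrarily close to $U$ in any given $C^k$ norm if we take first $\kappa$ large and then $\eta$ small. By Theorem~\ref{stab} it suffices to approximate the solution with potential $Z-iW_0$. From now on $\kappa$ and $\eta$ are fixed, and $\Sigma$ is the projection of $\supp\chi$ to $\Omega$.

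\emph{Step 3: the absorbers.} Let $\Gamma$ be the $\mathbb Z^n$-periodic Green function, defined by $-\Delta\Gamma=\sum_{z\in\mathbb Z^n}\delta_z-1$ and $\min\Gamma=0$. Both $\Gamma$ and $\nabla\Gamma$ are locally integrable. Since $n\geq2$, $\Gamma$ tends to $+\infty$ at the lattice points. For $0<\varepsilon<1$ put
\[
\xi(x)=\varepsilon^2\Gamma(x/\varepsilon),\qquad c=2/\eta,\qquad
\varrho=|\nabla\xi|\,1_{\{\xi<c\}} .
\]
Then $\Delta\xi=1$ off $\varepsilon\mathbb Z^n$, and $\xi,\varrho\to0$ in $L^1_{\rm loc}$ as $\varepsilon\to0$. The function $h=(c-\xi)_+$ vanishes near the lattice and satisfies $\nabla\cdot(h\nabla\xi)=h-\varrho^2$. For $f\in C_c^\infty$ this gives
\[
\|\varrho f\|^2=\int h|f|^2+\int h\nabla\xi\cdot\nabla|f|^2
\leq c\|f\|^2+2c\|\varrho f\|\,\|\nabla f\| .
\]
We obtain a Hardy inequality that is uniform in $\varepsilon$:
\begin{equation}
\|\varrho f\|^2\leq2c\|f\|^2+4c^2\|\nabla f\|^2 .\label{hardy}
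\end{equation}
Define
\[
W_\varepsilon=\tfrac12\kappa\chi\,\mu^2\,b(\mu\xi)\,|\nabla\xi|^2 .
\]
This function is nonnegative, is supported in $\supp\chi$, and vanishes where $\xi\geq c$. So it belongs to $\mathcal C$. The derivatives of $b$ are $\mathcal O(b^{1/2})$ and $\xi$ does not depend on $t$. Hence
\begin{equation}
|\partial_t^jW_\varepsilon|\leq C_j\,\varrho\,W_\varepsilon^{1/2}.\label{dtW}
\end{equation}
Here and below the constants are independent of $\varepsilon$. Let $\Psi_\varepsilon$ be the solution with potential $-i(W_0+W_\varepsilon)$ and initial value $\Phi(0)$.

\emph{Step 4: bounds on time derivatives.} Write $\psi_j=\partial_t^j\Psi_\varepsilon$ and $\mathcal E_j=\sum_{l\leq j}\|\psi_l\|^2$. By (\ref{dtW}),
\begin{equation}
i\psi_{j+1}=(H-iW_\varepsilon)\psi_j-iW_\varepsilon^{1/2}f_j-i\partial_t^j(W_0\Psi_\varepsilon),\label{psij}
\end{equation}
where $f_0=0$ and $|f_j|\leq C\varrho1_\Sigma\sum_{l<j}|\psi_l|$.

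Let $\zeta\in C_c^\infty(\Omega)$ be real and equal to $1$ on $\Sigma$. Pairing (\ref{psij}) with $\zeta^2\psi_j$ yields
\[
\Big|\tfrac12\|\zeta\nabla\psi_j\|^2-i\|W_\varepsilon^{1/2}\psi_j\|^2\Big|
\leq C\mathcal E_{j+1}+C\|\psi_j\|\,\|\zeta\nabla\psi_j\|+\|f_j\|\,\|W_\varepsilon^{1/2}\psi_j\| .
\]
The left side dominates each of its two terms, so
\[
\|\zeta\psi_j\|_{H^1}^2\leq C(\mathcal E_{j+1}+\|f_j\|^2).
\]
On the other hand, (\ref{hardy}) gives $\|f_j\|^2\leq C\sum_{l<j}\|\zeta\psi_l\|_{H^1}^2$. By induction on $j$,
\begin{equation}
\|f_j\|^2\leq C\mathcal E_j,\qquad\|\zeta\psi_j\|_{H^1}^2\leq C\mathcal E_{j+1}.\label{H1}
\end{equation}
Pairing (\ref{psij}) with $\psi_j$ now gives
\[
\frac{d}{dt}\|\psi_j\|^2\leq-2\|W_\varepsilon^{1/2}\psi_j\|^2+2\|f_j\|\,\|W_\varepsilon^{1/2}\psi_j\|+C\mathcal E_j\leq C\mathcal E_j .
\]
Since $W_\varepsilon=0$ near $t=0$, the numbers $\mathcal E_j(0)$ do not depend on $\varepsilon$. Thus every $\mathcal E_j$ is bounded on $[0,T]$, uniformly in $\varepsilon$.

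By (\ref{H1}) and Rellich's theorem, every sequence $\varepsilon\to0$ has a subsequence along which $\Psi_\varepsilon$ converges in $C([0,T];L^2_{\rm loc})$, and weakly in $L^2$ at each time. The limit $\Psi_*$ is Lipschitz in $t$ with values in $L^2$.

Outside $\supp\chi$, equation (\ref{psij}) expresses $\Delta\psi_j$ as a combination of $\psi_0,\dots,\psi_{j+1}$ with fixed smooth coefficients. Repeated interior elliptic estimates then bound all derivatives of $\Psi_\varepsilon$ near $\mathcal K$. So the convergence on $\mathcal K$ holds with all derivatives.

\emph{Step 5: the limit.} Put $\widetilde F(x,t,s)=F(\mu s,\kappa\chi)$ and $u(x,t)=\widetilde F(x,t,\xi(x))$. The function $\widetilde F$ has bounded derivatives, does not depend on $s$ for $s\geq c$, and satisfies
\[
\widetilde F(x,t,0)=1,\qquad\partial_s\widetilde F(x,t,0)=-2Z .
\]
Hence $u$ is smooth. It equals $1$ outside $\supp\chi$, and
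\[
\Delta u=\partial_s^2\widetilde F\,|\nabla\xi|^2+\partial_s\widetilde F+2\nabla_x\partial_s\widetilde F\cdot\nabla\xi+\Delta_x\widetilde F .
\]
The first term on the right is exactly $-2iW_\varepsilon u$. Consequently
\begin{equation}
|u-1|+|\partial_tu|+|\nabla u|+\big|\tfrac12\Delta u+iW_\varepsilon u+Z\big|
\leq C\big(\min(\xi,c)+\varrho\big)1_\Sigma .\label{corr}
\end{equation}
The right side is bounded in $L^2$ by (\ref{hardy}) and tends to zero in $L^1$. It therefore tends to zero weakly in $L^2$. For $\varphi\in\mathcal D$ we have $\bar u\varphi\in\mathcal D$, and so
\[
i\frac{d}{dt}\int u\bar\varphi\,\Psi_\varepsilon
=\int\Big[u\overline{H\varphi}-\nabla u\cdot\nabla\bar\varphi
+\big(i\partial_tu-\tfrac12\Delta u-iW_\varepsilon u-iW_0u\big)\bar\varphi\Big]\Psi_\varepsilon .
\]
Integrate in time. Since $|\Psi_\varepsilon(t)|$ converges strongly in $L^2(\Sigma)$, (\ref{corr}) and dominated convergence give
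\[
i\frac{d}{dt}\langle\varphi,\Psi_*\rangle=\langle H\varphi,\Psi_*\rangle+\langle\varphi,(Z-iW_0)\Psi_*\rangle .
\]
Now $\mathcal D$ is a core for $H$ and $\Psi_*$ is Lipschitz, so $\Psi_*$ solves (\ref{schr}) with potential $Z-iW_0$ for almost every $t$. By contractivity it is the regular solution. We take $W_1=W_\varepsilon$ with $\varepsilon$ small.
\end{proof}

\section{Bohmian Trajectories}\label{sec3}

\subsection{Quantum motion under observation}\label{motion}

Let $\Psi_0$ be smooth on $\Omega$ with $\|\Psi_0\|=1$; it may have nodes. The initial position has the law $\PP_0=|\Psi_0|^2dx$. Between observations the wavefunction evolves by $e^{-itH}$ and the particle moves by
\[
\dot X=v^\Psi(X,t),\qquad v^\Psi=\im(\nabla\Psi/\Psi).
\]
This implies (\ref{newton}). We write $v_0=v^{\Psi_0}$.

An \emph{observation} is a family of smooth real functions $M_a(x)$ with
\[
\sum_aM_a^2=1,\qquad\sum_a|\partial^\alpha M_a|^2\leq C_\alpha\quad\text{for all }\alpha .
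\]
The outcome $a$ occurs with probability $M_a(X)^2$. The position is unchanged, and $\Psi$ is replaced by $M_a\Psi$, which we do not renormalize. This is the usual description of an impulsive position measurement, with $M_a\Psi$ the conditional wavefunction (see~\cite{TDB,BFF}). Sums over $a$ may be integrals, so Gaussian measurements are included.

Because $M_a$ is real, the particle's velocity does not jump. Complex multipliers would allow an external force to be hidden in the measurement, and we exclude them.

A \emph{scheme} consists of finitely many observations at fixed times in $[0,T]$. Each may depend measurably on the earlier outcomes, with common constants $C_\alpha$. At an observation time, $\Psi$ and the acceleration (\ref{newton}) refer to the state just after the observation. A \emph{detector with profile} $M$, where $0\leq M\leq1$, is an observation with two outcomes: \emph{silence}, with multiplier $M$, and a \emph{click}, with multiplier $\sqrt{1-M^2}$.

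A family of paths $\gamma_t(x)\in\Omega$ is \emph{admissible} if it is smooth on $G\times[0,T]$ for some open $G\subset\{\Psi_0\neq0\}$ with $\PP_0(G)=1$, and
\[
\gamma_0(x)=x,\qquad\dot\gamma_0(x)=v_0(x).
\]
The \emph{classical family} solves $\ddot\gamma_t=-\nabla V(\gamma_t)$ with these initial data. It is admissible whenever $\PP_0$-almost all of these solutions exist in $\Omega$ up to time $T$. We do not assume that $\gamma_t$ is injective, so caustics are allowed.

\subsection{A simple example}\label{example}

Take $\Omega=\R^n$, $V=0$ and $\Psi_0=\pi^{-n/4}e^{-|x|^2/2}$. The classical paths are constant. The initial quantum potential is $(n-|x|^2)/2$, and the unobserved Bohmian motion is
\[
X(t)=x\sqrt{1+t^2},\qquad\dot X(t)=xt+\mathcal O(t^3).
\]
Theorem~3 of~\cite{GHC} would give $\dot X(t)=\mathcal O(t^2)$. Its proof treats the initial quantum potential as a constant when differentiating in $x$. In fact the quantum force acts at first order in $t$, just as the classical force does. Subdividing the time interval cannot remove it, so the observations have to reshape the amplitude.

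\subsection{Gradient flows near prescribed paths}

The trajectories guided by one wavefunction follow a local gradient and never meet. An admissible family need have neither property, but it can be approximated by one that has both.

\begin{theorem}\label{flow}
Let $n\geq2$, let $\gamma$ be admissible, let $G'$ be open with compact closure in $G$, and let $\delta>0$. There are a finite union $B\subset G'$ of open balls with disjoint closures, a smooth family of embeddings $f_t$ of a neighbourhood of $\overline B$ into $\Omega$, and a real function $S$, smooth near $\{(f_t(x),t):x\in\overline B,\ 0\leq t\leq T\}$, such that $\PP_0(G'\setminus B)<\delta$ and, on $\overline B$,
\[
f_0=\mathrm{id},\qquad\dot f_t=\nabla S(f_t,t),\qquad\Psi_0=|\Psi_0|e^{iS(\cdot,0)},\qquad
\sum_{j=0}^2|\partial_t^j(f_t-\gamma_t)|\leq\delta .
\]
\end{theorem}

\begin{proof}
Let $L$ be a Lipschitz constant in $x$ for $\gamma,\dot\gamma,\ddot\gamma$ on $\overline{G'}\times[0,T]$. Choose $\vartheta\in(0,1)$, and then $t_*\in(0,T/2)$, such that
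\[
(1-\vartheta^n)\,|G'|\sup_{G'}|\Psi_0|^2<\delta/2,\qquad\vartheta e^{Lt_*}<1-2Lt_* .
\]
Given $h>0$, Vitali's theorem provides finitely many disjoint closed balls in $G'$, with centres $c_i$ and radii $r_i\leq h$, that cover $G'$ up to probability $\delta/2$. Let $B_i$ be the concentric open ball of radius $\vartheta r_i$ and put $B=\bigcup B_i$. Then $\PP_0(G'\setminus B)<\delta$.

We move the centres along $q_i(t)=\gamma_t(c_i)+t^2e_i$, with $|e_i|\leq h$. For $t\leq2t_*$ we have $|\gamma_t(c_i)-\gamma_t(c_j)|\geq(1-2Lt_*)|c_i-c_j|$. If the $e_i$ are small enough, it follows that
\begin{equation}
|q_i(t)-q_j(t)|>\vartheta e^{Lt_*}(r_i+r_j)\qquad(i\neq j,\ t\leq2t_*).\label{sep}
\end{equation}
Two centres can meet later only if $e_i-e_j$ lies on the curve $t^{-2}(\gamma_t(c_j)-\gamma_t(c_i))$. This curve has measure zero because $n\geq2$. We can thus choose the $e_i$ so that no two centres meet on $[0,T]$.

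Next we shrink the balls. For $0<\lambda_*<1$ put $\lambda(t)=\lambda_*+(1-\lambda_*)\theta(t-t_*)$. Let $S_0$ be a smooth phase of $\Psi_0$ on $\{|x-c_i|<r_i\}$. In the variable $y=x-q_i(t)$, for $|y|<r_i$, define
\[
S_i=\dot q_i(t)\cdot y+\theta(t/t_*)\big[S_0(c_i+y)-v_0(c_i)\cdot y\big]+\frac{\dot\lambda(t)}{2\lambda(t)}|y|^2 .
\]
At $t=0$ this equals $S_0$. The flow $f_t$ of $\nabla S_i$ is given by
\[
\dot y=\theta(t/t_*)\big[v_0(c_i+y)-v_0(c_i)\big]\quad(t\leq t_*),\qquad
y(t)=\lambda(t)y(t_*)\quad(t\geq t_*).
\]
For initial points in $\overline{B_i}$ we get $|y(t)|\leq\lambda(t)\vartheta e^{Lt_*}r_i<r_i$ and $|y|+|\dot y|+|\ddot y|\leq Ch$. Here $C$ is independent of $h$ and $\lambda_*$. Therefore
\[
f_t(x)-\gamma_t(x)=\gamma_t(c_i)-\gamma_t(x)+t^2e_i+y(t)
\]
is $\mathcal O(h)$, together with two time derivatives. Fix $h$ so small that the required bound holds and the paths stay in $\Omega$.

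The sets $f_t(\overline{B_i})$ are pairwise disjoint for $t\leq2t_*$ by (\ref{sep}). They are also disjoint for $t\geq2t_*$ if $\lambda_*$ is small enough. The $S_i$ then define a single function $S$ near their union.
\end{proof}

\subsection{A wavefunction that guides the flow}

For $E\subset\overline B$ write $\mathcal T(E)=\{(f_t(x),t):x\in E,\ 0\leq t\leq T\}$. One can read off from the quantum Hamilton--Jacobi equation a potential that produces a given gradient flow; this is a familiar device in quantum control~\cite{MN}. We need that potential to be nonnegative and to vanish along most trajectories. We achieve this by a smooth version of Perron's lifting of subsolutions, at the cost of a little absorption.

\begin{theorem}\label{guide}
Let $B,f_t,S$ be as in Theorem~\ref{flow}, and let $\sigma>0$. Let $\zeta\in C_c^\infty(\Omega)$ be nonnegative and equal to $1$ near the projection of $\mathcal T(\overline B)$ to $\Omega$. There exist a compact $K\subset B$ with $\PP_0(B\setminus K)<\sigma$, functions $M\in C_c^\infty(\Omega)$ and $\Phi,W_0\in\mathcal C$, and a smooth $U\geq0$ on $\mathcal T(B)$, with the following properties.
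\begin{itemize}
\item[(i)] $\Phi(0)=M\Psi_0$, and $\Phi$ is nonzero exactly on $\mathcal T(B)$. There $v^\Phi=\nabla S$ and $i\partial_t\Phi=(H+U-iW_0)\Phi$.
\item[(ii)] $0\leq M<1$, $M=0$ outside $B$, and $M\geq e^{-2\sigma}$ on $K$. Also $W_0=\zeta^2\widetilde W_0$, where $\widetilde W_0$ is smooth and $\sigma\leq\widetilde W_0\leq3\sigma$.
\item[(iii)] $U=0$ near $\mathcal T(K)$.
\item[(iv)] There are $U_\nu\in\mathcal C$, supported in $\mathcal T(B)$ and with $0\leq U_\nu\leq U$ there, such that the solutions with potentials $U_\nu-iW_0$ and initial value $M\Psi_0$ converge to $\Phi$ in every $\mathcal D_k$, uniformly in $t$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: the transported amplitude.} Let $d$ be the distance to the complement of $B$. Choose an open $B'$ with closure in $B$ and $\PP_0(B\setminus B')<\sigma/2$. Let $\chi$ be smooth with values in $[0,1]$, positive exactly on $B$, equal to $1$ on $B'$, and equal to $e^{-1/d}$ in $B$ near $\partial B$. Define
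\[
A(f_t(x),t)=\chi(x)\,|\Psi_0(x)|\,(\det Df_t(x))^{-1/2},
\]
and $A=0$ outside $\mathcal T(B)$. Then $A\in\mathcal C$. With $D_t=\partial_t+\nabla S\cdot\nabla$, it satisfies $D_tA+\frac12A\Delta S=0$.

Put $d_t=d\circ f_t^{-1}$. Near the lateral boundary of $\mathcal T(B)$,
\[
\Delta A/A=|\nabla d_t|^2d_t^{-4}+\mathcal O(d_t^{-3}),
\]
and $|\nabla d_t|$ is bounded away from zero. So $\Delta A/A$ is bounded below on $\mathcal T(B)$. Subtracting a large multiple of $t$ from $S$ changes neither $\nabla S$ nor $S(\cdot,0)$. After doing so we have
\[
U_0:=\frac{\Delta A}{2A}-\partial_tS-\tfrac12|\nabla S|^2-V\geq1\quad\text{on }\mathcal T(B).
\]
Let $\mathcal L=\frac12\Delta+\nabla\log A\cdot\nabla+U_0$. For any smooth $u>0$, separation of real and imaginary parts shows that $\Phi=uAe^{iS}$ solves the equation in (i) with
\begin{equation}
U=\mathcal Lu/u,\qquad W_0=-D_t\log u .\label{UW}
\end{equation}

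\emph{Step 2: lifting.} Cover $B'$, up to probability $\sigma/4$, by finitely many disjoint closed balls $O_l\subset B'$ of radii $\ell_l\leq\ell$. At each time, solve
\[
\mathcal Lw=0\ \text{ in }f_t(O_l),\qquad w=1\ \text{ on }f_t(\partial O_l).
\]
To do this, pull back by $f_t$ and rescale $O_l$ to the unit ball. The equation becomes $\ell_l^2\mathcal L(w-1)=-\ell_l^2U_0$. Its principal part is uniformly elliptic and its lower order coefficients are $\mathcal O(\ell)$ in $C^1$. All coefficients and their time derivatives are bounded in $C^1$, with bounds that depend only on the data on $\mathcal T(\overline{B'})$.

By Schauder theory~\cite[Chapter 6]{GT}, the principal part maps the $C^{2,1/2}$ functions with zero boundary values onto $C^{0,1/2}$, with a uniformly bounded inverse. For small $\ell$ a Neumann series gives the same for the whole operator. The solution depends smoothly on $t$, is smooth in the interior, and satisfies
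\[
|w-1|+|D_tw|\leq C\ell^2 .
\]
Fix $\ell$ so that this is at most $\min(\sigma,\frac12)$. Then $(\mathcal L-U_0)w=-U_0w<0$. So $w$ has no interior minimum, and $w>1$ in the interior.

Let $K$ be a union of slightly smaller concentric closed balls with $\PP_0(B\setminus K)<\sigma$. Choose $\eta>0$ such that $w>1+3\eta$ on $\mathcal T(K)$. Let $m(s)$ be the convolution of $\max(1,s/(1+2\eta))$ with an even mollifier supported in $[-\eta,\eta]$. This function is convex, with $0\leq m'\leq1$. It equals $1$ for $s\leq1+\eta$ and $s/(1+2\eta)$ for $s\geq1+3\eta$. For $s\geq0$ the function $m-sm'$ is nonincreasing and eventually zero, so it is nonnegative. Thus
\[
\mathcal L\,m(w)=\tfrac12m''(w)|\nabla w|^2+U_0\big(m(w)-wm'(w)\big)\geq0,
\]
with equality near $\mathcal T(K)$.

The function $m(w)$ extends smoothly by $1$ outside the sets $\mathcal T(O_l)$, where $\mathcal L1=U_0>0$. Set
\[
u=e^{-2\sigma(1+t)}m(w),\qquad M=\chi\,u(\cdot,0),\qquad\widetilde W_0=2\sigma-D_t\log m(w).
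\]
Since $1\leq m(w)\leq1+\sigma$ and $|D_t\log m(w)|\leq\sigma$, properties (i)--(iii) follow from (\ref{UW}).

\emph{Step 3: truncation.} Near the lateral boundary, $U=U_0$ and $\partial_x^\alpha U=\mathcal O(d_t^{-4-|\alpha|})$. For large $\nu$ put $U_\nu=(1-\theta(\nu d_t-1))U$. Each $C^{2k}$ norm of $U_\nu$ grows polynomially in $\nu$. The residual $(U-U_\nu)\Phi$ is supported where $d_t\leq2/\nu$ and contains the factor $e^{-1/d_t}$. Each of its $C^{2k}$ norms therefore decays faster than any power of $\nu$. Theorem~\ref{stab} gives (iv).
\end{proof}

\section{Quantum Zeno Effect}\label{sec4}

Given $M\in C_c^\infty(\Omega)$ and a nonnegative $W\in\mathcal C$, put $\tau=T/N$ and $t_j=j\tau$. The scheme $\mathsf Z(M,W,N)$ uses a detector with profile $M$ at time $0$, and a detector with profile $e^{-\tau W(\cdot,t_j)}$ at each time $t_j$, $1\leq j\leq N$. All profiles are fixed in advance. The Hamiltonian between observations is $H$. We write $\Psi^N(t)$ for the wavefunction when all outcomes up to time $t$ are silent.

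\subsection{A Lie--Trotter formula for the silent branch}

We need the standard product formula in norms that control derivatives.

\begin{theorem}\label{trotter}
Let $\Psi$ be the solution with potential $-iW$ and initial value $M\Psi_0$. For every $k$,
\[
\sup_{0\leq t\leq T}\|\Psi^N(t)-\Psi(t)\|_k=\mathcal O(1/N).
\]
\end{theorem}

\begin{proof}
The operator $R_j=e^{-\tau W(\cdot,t_j)}e^{-i\tau H}$ has norm at most $e^{C\tau}$ on $\mathcal D_k$. Since $\Psi$ is regular, Taylor's formula gives $\|R_j\Psi(t_{j-1})-\Psi(t_j)\|_k\leq C\tau^2$. Summing these errors proves the claim at the times $t_j$. In between, both $\Psi(t)$ and $e^{-i(t-t_j)H}\Psi(t_j)$ are within $\mathcal O(\tau)$ of $\Psi(t_j)$ in $\mathcal D_k$.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{main}
Let $n\geq2$, let $\Psi_0$ be any smooth normalized state, let $\gamma$ be admissible, and let $0<\delta<1$. There are $M$, $W$ and $N_0$ such that, for every $N\geq N_0$, the following holds with probability at least $1-\delta$ in the scheme $\mathsf Z(M,W,N)$. No detector clicks, the Bohmian trajectory exists on $[0,T]$, and, with $x=X(0)$,
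\begin{equation}
\sup_{0\leq t\leq T}\big(|X(t)-\gamma_t(x)|+|\dot X(t)-\dot\gamma_t(x)|+|\ddot X(t)-\ddot\gamma_t(x)|\big)\leq\delta .\label{close}
\end{equation}
If $\gamma$ is the classical family, one can require in addition that
\begin{equation}
\sup_{0\leq t\leq T}|\nabla Q^{\Psi^N}(X(t),t)|\leq\delta .\label{force}
\end{equation}
\end{theorem}

\begin{proof}
Take any open $G'$ with compact closure in $G$ and $\PP_0(G')>1-\delta/3$. Apply Theorem~\ref{flow} with $\delta/3$. Then apply Theorem~\ref{guide} with $\sigma$ so small that
\begin{equation}
e^{-4\sigma-6\sigma T}(1-2\delta/3-\sigma)\geq1-\delta .\label{sigma}
\end{equation}
Let $\mathcal K\subset\mathcal T(B)$ be a compact neighbourhood of $\mathcal T(K)$ in $\Omega\times[0,T]$, contained in the interior of $\{U=0\}$. Let $\mathcal N$ be the complement of $\mathcal K$ in $\operatorname{int}\{\zeta=1\}\times[0,T]$. It contains the support of every $U_\nu$.

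We make three successive approximations. First we replace $U$ by $U_\nu$, using Theorem~\ref{guide}(iv). Next we replace $U_\nu$ by $-iW_1$, with $W_1$ supported in $\mathcal N$, using Theorem~\ref{synth}. Finally we apply Theorem~\ref{trotter} to $W=W_0+W_1$. For any given $\eta>0$ we obtain $W$ and $N_0$ such that
\begin{equation}
|\partial_x^\alpha(\Psi^N-\Phi)|\leq\eta\quad\text{on }\mathcal K,\qquad|\alpha|\leq3,\quad N\geq N_0 .\label{C3}
\end{equation}
The click multipliers are smooth with bounded derivatives, because $M<1$ and $W$ is $\zeta^2$ times a smooth positive function.

On $\mathcal K$ the modulus $|\Phi|$ has a positive lower bound. So (\ref{C3}) gives, on $\mathcal K$,
\[
v^{\Psi^N}=\nabla S+\mathcal O(\eta),\qquad\nabla Q^{\Psi^N}=\nabla Q^\Phi+\mathcal O(\eta).
\]
By Gronwall's lemma, for small $\eta$ the silent trajectory from any $x\in K$ stays in $\mathcal K$ and satisfies
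\[
|X(t)-f_t(x)|+|\dot X(t)-\dot f_t(x)|=\mathcal O(\eta).
\]
Since $U=0$ near $\mathcal K$, the phase equation of $\Phi$ gives $\ddot f_t=-\nabla(V+Q^\Phi)(f_t,t)$ there; the imaginary potential does not enter that equation. Comparison with (\ref{newton}) yields $|\ddot X-\ddot f_t|=\mathcal O(\eta)$. Hence (\ref{close}) holds for these trajectories when $\eta$ is small.

Along them $W=W_0\leq3\sigma$. Given $X(0)=x\in K$, the probability that all outcomes are silent is therefore
\[
M(x)^2\prod_{j=1}^Ne^{-2\tau W(X(t_j),t_j)}\geq e^{-4\sigma-6\sigma T}.
\]
As $\PP_0(K)\geq1-2\delta/3-\sigma$, the first claim follows from (\ref{sigma}).

For the classical family, (\ref{newton}) gives
\[
\nabla Q^{\Psi^N}(X,t)=(\ddot\gamma_t-\ddot X)+\nabla V(\gamma_t)-\nabla V(X).
\]
Choose a compact $K_0\subset G$ with $\PP_0(K_0)>1-\delta/2$. The field $\nabla V$ is Lipschitz near the compact set swept out by the classical paths from $K_0$. So (\ref{force}) follows from the first claim, applied with a sufficiently small number in place of $\delta$.
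\end{proof}

Letting $\delta$ decrease slowly with $N$ gives schemes for which $(X,\dot X)$ converges in probability to the classical Hamiltonian flow, uniformly on $[0,T]$, as $N\to\infty$. This is the limit proposed in~\cite{GHC}.

We record two by-products of the proof.
\begin{itemize}
\item[(a)] The supports of $M$ and $\zeta$, and hence of $W$, can be taken within distance $1$ of $\bigcup_t\gamma_t(G')$.
\item[(b)] On any given compact set disjoint from $\supp\zeta$, we can also make $\Psi^N$ arbitrarily small in $C^3$, uniformly in $t$. Indeed $\Phi=0$ there, and we may enlarge $\mathcal K$ when applying Theorem~\ref{synth}.
\end{itemize}

\subsection{Sharpness}

We now need to follow the particle after a click as well. In this subsection we therefore assume that $\Omega=\R^n$, that $\partial^\alpha V$ is bounded for $|\alpha|\geq2$, and that $\Psi_0$ is a Schwartz function. We take $\gamma$ to be the classical family and abbreviate $\gamma_t=\gamma_t(X(0))$.

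We use three standard facts.
\begin{itemize}
\item The group $e^{-itH}$ preserves the Schwartz space and is bounded, locally uniformly in $t$, for each norm $\sum_{|\alpha|+|\beta|\leq k}\|x^\alpha\partial^\beta\Psi\|$~\cite{Fujiwara}. In particular, direct differentiation shows that $\|\Psi\|_*^2=\|\Psi\|^2+\|x\Psi\|^2+\|\nabla\Psi\|^2$ grows by at most a factor $e^{Ct}$.
\item For such solutions, Bohmian trajectories exist almost surely and transport the density $|\Psi|^2$~\cite{BDGPZ,TT}.
\item Since $\nabla V$ is Lipschitz and $\E|v_0|^2\leq\|\nabla\Psi_0\|^2$, the variable $\sup_t(|\gamma_t|+|\dot\gamma_t|+|\ddot\gamma_t|)$ has a finite second moment.
\end{itemize}
Let $\Psi_a(t)$ be the wavefunction belonging to the record $a$ of outcomes up to time $t$. By the second fact and the definition of an observation, $(a,X(t))$ has density $|\Psi_a(x,t)|^2$ in every scheme.

Part (ii) below uses the principle that measurable statistics are quadratic in the state; compare~\cite{DGZ}.

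\begin{theorem}\label{nogo}
(i) Theorem~\ref{main} is false for $n=1$.

(ii) For any $n$ and $V$, there is no single sequence of schemes such that $X(t)-\gamma_t\to0$ in probability for all $t\in[0,T]$ and all $\Psi_0$.
\end{theorem}

\begin{proof}
(i) Take $V=0$, $T=2$ and $\Psi_0=\pi^{-1/4}e^{-(1+i)x^2/2}$, so that $\gamma_2(x)=-x$. For small $\delta$ the conclusion would give two silent trajectories, starting at $x>1$ and $x'<-1$, that exchange their order. They are guided by the same smooth wavefunction, so this contradicts uniqueness for the guiding equation.

(ii) Let $g$ be a real Gaussian, and consider the states $\Psi^\pm=ge^{\pm ix_1}$, $\Psi^c=g\cos x_1$ and $\Psi^s=g\sin x_1$. For each, let $\rho_t$ be the law of $X(t)$ multiplied by the squared norm of the state. Each $\Psi_a$ is linear in the initial state, and $\Psi^\pm=\Psi^c\pm i\Psi^s$. Hence
\[
\rho_t^++\rho_t^-=2\rho_t^c+2\rho_t^s
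\]
in every scheme. In the limit the same identity would hold for the weighted laws of $\gamma_t$, and thus for their second moments. But
\[
\frac{d^2}{dt^2}\Big|_{t=0}\int|\gamma_t(x)|^2|\Psi_0|^2\,dx=2\int\big(|v_0|^2-x\cdot\nabla V\big)|\Psi_0|^2\,dx .
\]
The terms containing $V$ agree on the two sides. The others do not, since $|v_0|=1$ for $\Psi^\pm$ and $v_0=0$ for $\Psi^c$ and $\Psi^s$.
\end{proof}

To control moments we have to catch the particle after a click. A Zeno wall does this.

\begin{theorem}\label{wall}
Let $0<p<1$. Suppose that at time $s<T$ the particle is Born distributed in a normalized state $\varphi\in C_c^\infty(\{|x|<\Lambda\})$. Let $Y=\int_s^T|\dot X|1_{\{|X|>\Lambda\}}\,dt$ be the length of its path outside the ball. There are schemes on $(s,T]$ for which $\E Y^p$ is arbitrarily small.
\end{theorem}

\begin{proof}
For $0<\ell<1$ put
\[
d(x)=\sqrt{1+|x|^2}-\sqrt{1+\Lambda^2},\qquad W=\frac{\ell^{-2}}{1+e^{-d/\ell}} .
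\]
Then $|\nabla W|\leq W/\ell$ and $W\leq\ell^{-2}e^{d/\ell}$, and $W\geq\ell^{-2}/2$ where $d\geq0$. Let $\Psi$ solve $i\partial_t\Psi=(H-iW)\Psi$ with $\Psi(s)=\varphi$. The constants below do not depend on $\ell$.

The Dirichlet Schr\"odinger evolution of $\varphi$ in the ball is smooth up to the boundary, because $\varphi$ lies in the domain of every power of the Dirichlet Hamiltonian. Extend it smoothly to $\R^n$, with value $\varphi$ at time $s$, and multiply by $\theta(d/\ell)$. The resulting function $\Phi$ and its residual $r=(i\partial_t-H+iW)\Phi$ satisfy
\[
|\Phi|\leq C|d|\,1_{\{d\leq\ell\}},\qquad|r|\leq W|\Phi|+C\ell^{-1}1_{\{0\leq d\leq\ell\}} .
\]
Hence $\|W^{1/2}\Phi\|^2+\|W^{-1/2}r\|^2\leq C\ell$. For $e=\Psi-\Phi$ we have
\[
\frac d{dt}\|e\|^2\leq-\|W^{1/2}e\|^2+\|W^{-1/2}r\|^2 .
\]
It follows that $\int_s^T\|W^{1/2}\Psi\|^2dt\leq C\ell$, and therefore
\begin{equation}
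1-\|\Psi(T)\|^2\leq C\ell,\qquad\int_s^T\!\!\int_{d>0}|\Psi|^2\,dx\,dt\leq C\ell^3 .\label{leak}
\end{equation}

Now use detectors with profile $M=e^{-\tau W}$ at spacing $\tau=(T-s)/N$, and stop observing after the first click. Since $W$ is bounded, the usual Lie--Trotter formula gives $\Psi^N\to\Psi$ in $L^2$, uniformly in $t$. For large $N$, (\ref{leak}) thus holds for $\Psi^N$. In particular $\PP(\text{click})\leq C\ell$.

An observation of the state $\psi$ increases $\sum_a\|\Psi_a\|_*^2$ by
\[
\int\frac{|\nabla M|^2}{1-M^2}|\psi|^2\leq\ell^{-2}\int(1-M^2)|\psi|^2 ,
\]
where we used $ze^{-z}\leq1-e^{-2z}$ with $z=\tau W$. These increases add up to at most $\ell^{-2}\PP(\text{click})$. So $\sum_a\|\Psi_a(t)\|_*^2\leq C/\ell$, which gives $\E Y^2\leq C/\ell$. By H\"older's inequality and (\ref{leak}),
\begin{align*}
\E[Y^p;\text{click}]&\leq(\E Y^2)^{p/2}\,\PP(\text{click})^{1-p/2}\leq C\ell^{1-p},\\
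\E[Y;\text{no click}]&\leq\int_s^T\!\!\int_{d>0}|\Psi^N|\,|\nabla\Psi^N|\,dx\,dt\leq C\ell .
\end{align*}
Thus $\E Y^p\leq C(\ell^{1-p}+\ell^p)$.
\end{proof}

\begin{theorem}\label{threshold}
Let $n\geq2$ and $p>0$. For every normalized Schwartz state $\Psi_0$,
\[
\inf_{\rm schemes}\ \E\sup_{0\leq t\leq T}|X(t)-\gamma_t|^p=0\quad\Longleftrightarrow\quad p<1 .
\]
For $p\geq1$ the infimum is positive also when $n=1$.
\end{theorem}

\begin{proof}
\emph{The case $p\geq1$.} By Jensen's inequality it suffices to treat $p=1$. Suppose that $\E\sup_t|X-\gamma_t|\to0$ along a sequence of schemes. We use a virial identity with the Morawetz-type weight
\[
\Theta(x)=\lambda\sqrt{\lambda^2+|x|^2}.
\]
Its Hessian satisfies $0\leq\Theta''\leq1$ everywhere and $\Theta''\geq\frac13$ for $|x|\leq\lambda$. Also $|\Delta^2\Theta|\leq C_n\lambda^{-2}$. For fixed $\lambda$, the functions $\Theta$ and $\nabla\Theta\cdot\nabla V$ are Lipschitz, and $\nabla\Theta$ and $\Theta''$ are bounded and Lipschitz.

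Between observations each branch satisfies
\[
\frac{d^2}{dt^2}\int\Theta|\Psi_a|^2=\int\nabla\overline{\Psi_a}\cdot\Theta''\nabla\Psi_a
-\int\big(\tfrac14\Delta^2\Theta+\nabla\Theta\cdot\nabla V\big)|\Psi_a|^2 .
\]
By polar decomposition, the sum over $a$ of the first term on the right is
\[
\E[\dot X\cdot\Theta''(X)\dot X]+I(t),\qquad I(t)=\sum_a\int\nabla|\Psi_a|\cdot\Theta''\nabla|\Psi_a| .
\]
An observation preserves the total density and the total current, since its multipliers are real. So $\E\Theta(X(t))$ is $C^1$ across the observation times.

Fix a nonnegative $\omega\in C_c^\infty(0,T)$ with integral $1$. For a random path $y$ put
\[
J[y]=\E\int_0^T\big(\ddot\omega\,\Theta(y)+\omega\,\nabla\Theta(y)\cdot\nabla V(y)-\omega\,\dot y\cdot\Theta''(y)\dot y\big)\,dt .
\]
Newton's equation gives $J[\gamma]=0$, whereas the virial identity gives
\begin{equation}
J[X]\geq\int_0^T\omega I\,dt-C_n\lambda^{-2}.\label{virial}
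\end{equation}
The first two terms of $J[X]$ converge to those of $J[\gamma]$, by the Lipschitz bounds. For the third, positivity of $\Theta''$ gives
\[
\dot X\cdot\Theta''(X)\dot X\geq2\dot\gamma_t\cdot\frac d{dt}\nabla\Theta(X)-\dot\gamma_t\cdot\Theta''(X)\dot\gamma_t .
\]
Multiply by $\omega$ and integrate the first term on the right by parts. The result involves $X$ only through bounded Lipschitz functions, with integrable coefficients whose law is fixed. Its expectation therefore converges to $\E\int\omega\,\dot\gamma_t\cdot\Theta''(\gamma_t)\dot\gamma_t\,dt$. Hence $\limsup J[X]\leq0$, and (\ref{virial}) yields
\begin{equation}
\limsup\int_0^T\omega I\,dt\leq C_n\lambda^{-2}.\label{Iup}
\end{equation}

On the other hand, let $b(x)=x\,\theta(|x|/R-1)$. Its divergence equals $n$ for $|x|\leq R$ and is bounded uniformly in $R$. Fix $R$ so that $\E\,\nabla\cdot b(\gamma_t)\geq\frac34$ for all $t$. For $\lambda\geq2R$, and far enough along the sequence, we have for all $t$
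\[
\tfrac12\leq\E\,\nabla\cdot b(X(t))=-2\sum_a\int|\Psi_a|\,b\cdot\nabla|\Psi_a|\leq4R\sqrt{3I(t)} .
\]
Thus $I(t)\geq1/(192R^2)$. This contradicts (\ref{Iup}) for large $\lambda$.

\emph{The case $p<1$.} Let $\Lambda$ be large. By Chebyshev's inequality, $\sup_t|\gamma_t|<\Lambda/4$ with probability $1-\mathcal O(\Lambda^{-2})$. We can therefore apply Theorem~\ref{main} with $\delta=C\Lambda^{-2}$ and, by (a), with $M$ and $\zeta$ supported in $\{|x|<\Lambda/2\}$.

We modify the scheme only on the branches that contain a click. Put $\vartheta=\frac\pi2(1-\theta(4|x|/\Lambda-2))$. Split the click at time $0$ into two outcomes, with multipliers $\sqrt{1-M^2}\cos\vartheta$ and $\sin\vartheta$. This is an observation because $M\sin\vartheta=0$. Call the second outcome $O$, and make no further observations after it. Then
\[
\E\big[\sup_t|X|^2;O\big]\leq C\|\Psi_0\sin\vartheta\|_*^2\to0\qquad(\Lambda\to\infty).
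\]

Outside $O$ we have $\sup_t|X|\leq\Lambda+Y_1+Y_2$. Here $Y_1$ and $Y_2$ are the lengths of the path in $\{|x|>\Lambda\}$ before and after the first click. There are finitely many ways for a first click other than $O$ to occur. Each leaves a state in $C_c^\infty(\{|x|<\Lambda\})$. Continuing each with a scheme from Theorem~\ref{wall}, we arrange that $\E Y_2^p\leq1/\Lambda$.

To estimate $Y_1$, put $\zeta_1=\sin\vartheta$. The function $\zeta_1\Psi^N$ vanishes at $t=0$ and is unchanged by the observations on the silent branch. It satisfies
\[
(i\partial_t-H)(\zeta_1\Psi^N)=\nabla\zeta_1\cdot\nabla\Psi^N+\tfrac12\Psi^N\Delta\zeta_1 .
\]
By (b), we may choose $W$ and $N$ at the outset so that the right side is arbitrarily small in $\|\cdot\|_*$. By Duhamel's formula the same is then true of $\zeta_1\Psi^N$. Since $\E Y_1\leq T\sup_t\|\zeta_1\Psi^N\|_*^2$, we can arrange that $\E Y_1^p\leq1/\Lambda$.

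Let $\mathcal B$ be the exceptional event of Theorem~\ref{main}, so that $\PP(\mathcal B)\leq\delta$. Then
\[
\E\sup_t|X-\gamma_t|^p\leq\delta^p+\Lambda^p\delta+\frac2\Lambda
+\E\big[\sup_t|X|^p;O\big]+\E\big[\sup_t|\gamma_t|^p;\mathcal B\big].
\]
Every term tends to zero as $\Lambda\to\infty$.
\end{proof}

\subsection{The Mott problem}

Take $n=3$, $V=0$ and an outgoing wave $\Psi_0=A(x)e^{ik|x|}$, where $k>0$ and $A\geq0$ is smooth and vanishes near the origin. The classical family consists of the rays
\[
\gamma_t(x)=x+kt\,x/|x| .
\]
By Theorem~\ref{main}, suitable detectors make the particle follow its ray at speed $k$, to any accuracy and with probability as close to one as we wish. Unlike in Mott's analysis, the wavelength need not be small.

The apparatus can also record which ray is taken. Split the silent outcome at time $0$ into the outcomes $M1_{B_i}$, one for each ball of Theorem~\ref{flow}. These multipliers are smooth. After outcome $i$, apply the three approximations in the proof of Theorem~\ref{main} to the part of $\Phi$ carried by $\mathcal T(B_i)$. With probability at least $1-\delta$, an index $i$ is recorded, no later detector clicks, and the particle stays within $\mathcal O(\delta)$ of the ray $\gamma_t(c_i)$ on all of $[0,T]$. If $A$ is radial, the law of the recorded direction $c_i/|c_i|$ tends to the uniform law on the sphere as $\delta\to0$.

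\section{Discussion}

Position measurements alone can suppress the quantum force at fixed $\hbar$, as de Gosson, Hiley and Cohen suggested. The mechanism differs from the one they proposed, since short intervals do not prevent the force from acting. Each tiny detector instead becomes a reflector through the Zeno effect. Together the detectors hold the amplitude in a shape whose quantum potential is nearly flat along most trajectories, and those trajectories never meet the reflectors.

Under the assumptions of Theorem~\ref{threshold}, $X(t)$ has the Born distribution, so there is also a consequence that does not depend on Bohm's interpretation. At every time up to $T$, the position statistics of the observed system approach those of the classical ensemble $|\Psi_0(x)|^2\delta(p-v_0(x))$, while the probability of any click tends to zero.

The effect is one of control. The detectors must be designed for the initial state, and they can produce any admissible motion as readily as the classical one. Theorem~\ref{main} should therefore not be read as a model of an ordinary cloud chamber, for which the semiclassical analysis of~\cite{BFF} is the relevant one. Theorem~\ref{threshold} shows the price of the control. As the typical error tends to zero, the mean error stays bounded below, so the rare failures must carry the particle ever farther away.

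Our proof gives no rate for the number and size of the detectors in terms of $\delta$. For several particles the profiles are functions on configuration space, so they describe coincidence measurements. We do not know whether one-particle detectors suffice, or whether the smooth profiles can be replaced by sharp projections.

\end{document}
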